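\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{\bf Affine convolution inequalities for convex hypersurfaces and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convolution with the affine surface area measure of a convex hypersurface in $\R^n$ is expected to map $L^{(n+1)/n}$ to $L^{n+1}$, with a bound that depends only on $n$. We prove, in every dimension, the limiting case of this inequality in which the hypersurface degenerates to a polytope, and we determine the exact range of exponents there.
\par
For arbitrary convex hypersurfaces we obtain a partial result. On each level of the curvature, the restricted weak type inequality holds up to a factor controlled by the relative entropy of certain Gauss images with respect to Gaussian measures. Neither smoothness nor a multiplicity bound is assumed.
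\end{abstract}

\section{Introduction.}

Affine surface area is the natural measure for several uniform estimates in harmonic analysis. For a convex body $K$ in $\R^n$ with Gauss curvature $\kappa_K$, let $\mu_K$ be the measure on $\partial K$ with density $\kappa_K^{1/(n+1)}$. A problem that goes back to the work of Oberlin \cite{O1,O2} asks whether
\begin{equation}\label{conj}
\Big\|\int_{\partial K}f(\cdot+z)\,d\mu_K(z)\Big\|_{n+1}\le C_n\,\|f\|_{\frac{n+1}{n}}
\end{equation}
for all $K$.
\par
For smooth, positively curved boundaries, and with a constant depending on $K$, this is due to Littman \cite{Li}. Uniform estimates were proved by Oberlin for plane curves \cite{O1} and, in restricted weak type, for hypersurfaces \cite{O2}. Gressman \cite{G} obtained the strong type. The results for hypersurfaces require a bound on the multiplicity of certain maps, which limits the number of translates of the hypersurface through $n$ given points. Such bounds are available for algebraic hypersurfaces of bounded degree. For $n\ge3$ they do not follow from convexity.
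\par
Here we replace the multiplicity bound by a fact that does follow from convexity: the normals of different translates at the given points span non-overlapping cones. This is the uniqueness of the solution of a convex program, which is also basic to random sampling arguments in computational geometry \cite{CS}. We combine it with the counting of tuples of incidences used in \cite{O2,G}.
\par
Our first result, Theorem \ref{T1}, settles the polytopal limit of (\ref{conj}) in all dimensions. If $\gamma(v)$ denotes the exterior angle of a polytope at its vertex $v$, then
$$
f\longmapsto\sum_v\gamma(v)^{\frac1{n+1}}f(\cdot+v)
$$
maps $\ell^{(n+1)/n}$ to $\ell^{n+1}$, with a bound that depends neither on the number of vertices nor on their position.
\par
Our second result, Theorem \ref{T2}, concerns arbitrary convex hypersurfaces. It shows that, on one level of the curvature, a pair of sets can violate (\ref{conj}) by a large factor only if the normals at which the two sets interact are far from filling convex sets.
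\par
We do not prove (\ref{conj}) in full. For that one would have to remove the entropy term from Theorem \ref{T2}, sum over the levels of the curvature and pass to the strong type.

\subsection{Notation}
Throughout, $n\ge2$ and $d=n-1$. We write $B^m_2$ for the Euclidean unit ball of $\R^m$, $|\cdot|$ for Lebesgue measure in the appropriate dimension and $\#$ for cardinality. Integrals over $S^{n-1}$ are taken with respect to surface area. The spaces $\ell^p$ refer to counting measure on $\R^n$. The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line.
\par
The relative entropy of two probability measures is $D_{KL}(P\|Q)=\int\log\frac{dP}{dQ}\,dP$. Shannon entropy and mutual information are denoted by $\mathrm H$ and $\mathrm I$; see \cite{CT}.

\section{Exterior angles and Gauss images.}

Let $P$ be an $n$-dimensional polytope in $\R^n$ with vertex set $V$. The normal cone at $v\in V$ is
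$$
N(v)=\{u\in\R^n:\langle u,v\rangle\ge\langle u,z\rangle\text{ for all }z\in P\}.
$$
For a convex body $L$ with $0$ in its interior we put
$$
\gamma_L(v)=\frac{|N(v)\cap L|}{|L|},\qquad
T_{P,L}f(x)=\sum_{v\in V}\gamma_L(v)^{\frac1{n+1}}f(x+v).
$$
Then $\gamma_L$ is a probability measure on $V$. For $L=B^n_2$ it is the exterior angle, and we write $\gamma$ and $T_P$. If $0$ is interior to $P$ and $L$ is the polar body $P^\circ$, then $\gamma_L(v)$ is the cone measure of the facet of $P^\circ$ dual to $v$.
\par
The operator $T_P$ arises from (\ref{conj}) by rounding the vertices.

\begin{proposition}\label{round}
If (\ref{conj}) holds for all convex bodies, then $T_P:\ell^{(n+1)/n}\to\ell^{n+1}$ is bounded uniformly in $P$.
\end{proposition}

\noindent{\bf Proof.}
Let $v\in V$. One of the $2n$ cones over the facets of $[-1,1]^n$ carries at least the fraction $\frac1{2n}$ of the solid angle of $N(v)$. Thus, after a permutation and sign changes of the coordinates, the convex set $\{p\in[-1,1]^d:(p,-1)\in N(v)\}$ has volume at least $c\gamma(v)$. By John's theorem it contains an ellipsoid $p_0+SB^d_2$, where $S$ is positive definite and $\det S\ge c\gamma(v)$. Let $M_v$ be the convex hull of the graph of $\langle p_0,\xi\rangle+\frac12\langle S\xi,\xi\rangle$ over $B_2^d$. It lies in $RB^n_2$, with $R$ depending only on $n$. Put
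$$
K_\varepsilon=\conv\bigcup_{v\in V}(v+\varepsilon M_v).
$$
The normals of the graph over $\frac12B_2^d$ lie in a compact subset of the interior of $N(v)$. So, for small $\varepsilon$, the corresponding part of $v+\varepsilon\partial M_v$ belongs to $\partial K_\varepsilon$. Its affine surface area is at least $c\gamma(v)^{\frac1{n+1}}\varepsilon^{\frac{n(n-1)}{n+1}}$.
\par
Let $f\ge0$ be finitely supported. We apply (\ref{conj}) to $K_\varepsilon$ and to $\sum_yf(y)1_{y+2R\varepsilon B^n_2}$. On $x+R\varepsilon B^n_2$ the integral in (\ref{conj}) is at least $c\,\varepsilon^{\frac{n(n-1)}{n+1}}T_Pf(x)$. For small $\varepsilon$ the balls involved are disjoint, and the powers of $\varepsilon$ on the two sides cancel. \qed

\vskip 3mm
We turn to general hypersurfaces. Let $\varphi$ be a convex function on an open convex set $U\subset\R^d$ and let $\Gamma(\xi)=(\xi,\varphi(\xi))$. By Alexandrov's theorem, at almost every $\xi$ the map $\nabla\varphi$ is differentiable relative to its domain, with a positive semidefinite derivative $H(\xi)$. The affine surface area measure of the graph is $(\det H(\xi))^{1/(n+1)}d\xi$.
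\par
Let $E,F\subset\R^n$ be Borel sets of finite measure. An {\em incidence set} for $E$ and $F$ is a Borel set
$$
G\subset\{(x,\xi)\in F\times U:\ H(\xi)\text{ exists},\ \det H(\xi)>0,\ x+\Gamma(\xi)\in E\}
$$
with $0<|G|<\infty$. For $(x,\xi)\in G$ we always write $y=x+\Gamma(\xi)$. The map $(x,\xi)\mapsto(y,\xi)$ preserves measure. The two families of sections of $G$ are
$$
G_x=\{\xi:(x,\xi)\in G\},\qquad G^y=\{\xi:(y-\Gamma(\xi),\xi)\in G\}.
$$
Let $P_x$ and $P^y$ be the images under $\nabla\varphi$ of the uniform distributions on $G_x$ and $G^y$. We call them the {\em Gauss images} of $G$. They are absolutely continuous, since $\nabla\varphi$ is injective with positive Jacobian on the sections.
\par
For an absolutely continuous probability measure $P$ on $\R^d$, let $D(P)$ be its relative entropy with respect to the Gaussian measure with the same mean and covariance. If $P$ has no second moment, let $D(P)=\infty$. We put
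\begin{equation}\label{Delta}
\Delta(G)=\frac1{|G|}\int_G\big(D(P_x)+D(P^y)\big)\,dx\,d\xi.
\end{equation}

\noindent{\bf Remarks.}
\par\noindent
(i) $D(P)$ is invariant under affine maps of $\R^d$. Hence $\Delta(G)$ does not see the size, position or eccentricity of the Gauss images. These may vary arbitrarily with $x$ and $y$.
\par\noindent
(ii) Suppose that $P$ is supported in a convex body $A$ and has density at most $(\theta|A|)^{-1}$. Its differential entropy is at least $\log(\theta|A|)$. By John's theorem its covariance matrix has determinant at most $C|A|^2$. Therefore
\begin{equation}\label{fill}
D(P)\le C+\log\frac1\theta.
\end{equation}

\section{Convolution inequalities and relative entropies}

We begin with polytopes.

\begin{theorem}\label{T1}
Let $P$ be an $n$-dimensional polytope in $\R^n$ and let $L$ be a convex body with $0$ in its interior. Then
$$
\|T_{P,L}f\|_{\ell^{n+1}}\le b_n^{\frac n{n+1}}\,\|f\|_{\ell^{\frac{n+1}n}},\qquad b_n=\frac{n|B^n_2|}{|B^{n-1}_2|}.
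$$
\end{theorem}

Both exponents are best possible. In fact the theorem gives the exact range for all smaller powers of the angles as well.

\begin{corollary}\label{range}
Let $0<\beta\le\frac1{n+1}$ and $1\le p,q\le\infty$. The operators $f\mapsto\sum_v\gamma(v)^\beta f(\cdot+v)$ are bounded from $\ell^p$ to $\ell^q$, uniformly over all $n$-dimensional polytopes, if and only if $p\le\frac1{1-\beta}$ and $q\ge\frac1\beta$.
\end{corollary}

\noindent{\bf Proof.}
For $g\ge0$, H\"older's inequality gives
$$
\sum_v\gamma(v)^\beta g(x+v)^{1-\beta}\le\Big(T_P\big(g^{\frac n{n+1}}\big)(x)\Big)^{(n+1)\beta}\|g\|_{\ell^1}^{1-(n+1)\beta}.
$$
With Theorem \ref{T1} this proves the case $p=\frac1{1-\beta}$, $q=\frac1\beta$. The other cases follow from the inclusions between the $\ell^p$ spaces.
\par
Conversely, let $V$ be a maximal $\delta$-separated subset of $S^{n-1}$ and $M=\#V$. Each $N(v)$ contains a spherical cap of radius $\delta/2$, so $\gamma(v)\ge c/M$. The functions $1_{\{0\}}$ and $1_V$ show that the norm is at least $cM^{\frac1q-\beta}$ and at least $cM^{1-\beta-\frac1p}$. Now let $\delta\to0$. \qed

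\begin{corollary}\label{entropy}
Let $X,Y$ be random vectors in $\R^n$ with finitely many values, such that $Z=Y-X$ is always a vertex of $P$. Let $P_Z$ be the law of $Z$. Then, for every $L$ as above,
$$
\mathrm H(X\mid Z)\le n\,\mathrm I(X;Y)+D_{KL}(P_Z\|\gamma_L)+n\log b_n.
$$
\end{corollary}

\noindent{\bf Proof.}
Let $f(y)=\Pr(Y=y)^{\frac n{n+1}}$ and $g(x)=\Pr(X=x)^{\frac n{n+1}}$. By Theorem \ref{T1}, $\sum_xg(x)T_{P,L}f(x)\le b_n^{n/(n+1)}$. By Jensen's inequality the logarithm of this sum is at least
$$
\mathrm H(X,Y)-\frac n{n+1}\big(\mathrm H(X)+\mathrm H(Y)\big)+\frac1{n+1}\,\mathbb E\log\gamma_L(Z).
$$
Multiply by $n+1$ and use $\mathrm H(X,Y)=\mathrm H(Z)+\mathrm H(X\mid Z)$. \qed

\vskip 3mm
For general convex hypersurfaces we have the following.

\begin{theorem}\label{T2}
Let $\varphi$ be a convex function and let $G$ be an incidence set for $E$ and $F$. Suppose that $\det H(\xi)\ge\tau>0$ on $G$. Then
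$$
\tau^{\frac1{n+1}}\,|G|\le e^{C(1+\Delta(G))}\,\big(|E|\,|F|\big)^{\frac n{n+1}}.
$$
\end{theorem}

\begin{corollary}\label{convex}
Suppose that $\tau\le\det H(\xi)\le2\tau$ on $G$. Suppose also that each of the sets $\nabla\varphi(G_x)$ and $\nabla\varphi(G^y)$ that has positive measure fills at least the fraction $\theta$ of its convex hull. Then
$$
\int_G(\det H(\xi))^{\frac1{n+1}}\,dx\,d\xi\le C\theta^{-C}\big(|E|\,|F|\big)^{\frac n{n+1}}.
$$
\end{corollary}

\noindent{\bf Proof.}
The density of each Gauss image varies by at most the factor $2$ on the corresponding set. Hence (\ref{fill}) gives $\Delta(G)\le C+2\log\frac1\theta$. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Two lemmas are needed for Theorem \ref{T1}. The first is a known form of Petty's inequality between affine surface area and the volume of the projection body (see \cite{S}). We include its derivation.

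\begin{lemma}\label{petty}
For every bounded measurable $\psi\ge0$ on $S^{n-1}$,
$$
\Big(\int\psi^{\frac n{n+1}}\Big)^{n+1}\le\frac{n\,b_n^n}{n!}\,J,\qquad
J=\int_{(S^{n-1})^n}|\det(u_1,\dots,u_n)|\prod_{i=1}^n\psi(u_i)\,du_i.
$$
\end{lemma}

\noindent{\bf Proof.}
We may assume that $\int\psi>0$. Let $Z$ be the zonoid with support function $\int|\langle\cdot,u\rangle|\psi(u)\,du$, and let $b(u)$ be the volume of its projection to $u^\perp$. The volume formulas for zonoids \cite[Section 5.3]{S} give $|Z|=2^nJ/n!$ and $\int\psi b=\frac n2|Z|$. Petty's projection inequality \cite{P} states that
$$
|Z|^{n-1}\,\frac1n\int b^{-n}\le\Big(\frac{|B^n_2|}{|B_2^{n-1}|}\Big)^n.
$$
By H\"older's inequality, $\big(\int\psi^{\frac n{n+1}}\big)^{n+1}\le\big(\int\psi b\big)^n\int b^{-n}\le n\,2^{-n}b_n^n|Z|$. \qed

\begin{lemma}\label{cones}
Let $y_1,\dots,y_n\in\R^n$. For each $x$ such that all $y_i-x$ are vertices of $P$, put $\mathcal C(x)=N(y_1-x)+\dots+N(y_n-x)$. Then $\sum_x|L\cap\mathcal C(x)|\le|L|$.
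\end{lemma}

\noindent{\bf Proof.}
Let $x\ne x'$ be two such points. For $u\in N(y_i-x)$ we have $\langle u,y_i-x\rangle\ge\langle u,y_i-x'\rangle$. Thus $\langle\cdot,x'-x\rangle$ is nonnegative on $\mathcal C(x)$. By symmetry it is nonpositive on $\mathcal C(x')$. So the two cones meet in a null set. \qed

\vskip 3mm
\noindent{\bf Proof of Theorem \ref{T1}.}
We may assume that $f\ge0$ is finitely supported. Let $g=f^{(n+1)/n}$ and $L_v=L\cap N(v)$. If $\rho$ is the radial function of $L$, then $\int_{N(v)\cap S^{n-1}}\rho^n=n|L_v|$. Fix $x$ and define, almost everywhere on $S^{n-1}$,
$$
\psi(u)=\frac{g(x+v)}{|L_v|}\,\rho(u)^{n+1}\qquad\text{for }u\in N(v).
$$
Then $\int\psi^{\frac n{n+1}}=n|L|^{\frac1{n+1}}T_{P,L}f(x)$. If $u_i\in N(v_i)$, the simplex with vertices $0$ and $\rho(u_i)u_i$ lies in $L\cap\sum_iN(v_i)$. Hence
$$
J\le n!\,n^n\sum_{v_1,\dots,v_n}\Big|L\cap\sum_iN(v_i)\Big|\prod_ig(x+v_i).
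$$
Lemma \ref{petty} now yields
$$
T_{P,L}f(x)^{n+1}\le b_n^n\sum_{v_1,\dots,v_n}\frac{|L\cap\sum_iN(v_i)|}{|L|}\prod_ig(x+v_i).
$$
We sum over $x$ and put $y_i=x+v_i$. By Lemma \ref{cones} the result is at most $b_n^n\|g\|_{\ell^1}^n$. This proves Theorem \ref{T1}. \qed

\vskip 4mm
For Theorem \ref{T2} we count twice. We attach $k$ further incidences to the point $x$ and $d-k$ to the point $y$. The first count involves the Hessian on a subspace of dimension $d-k$ and the second on a subspace of dimension $k$. Together they produce the full determinant.
\par
Let $0\le k\le d$. For a $d\times k$ matrix $v$, a Borel set $B\subset\R^d$ and a positive definite matrix $H$, put
$$
\ell(v,B)=\Big|\Big\{\lambda\in[0,\infty)^k:\sum_i\lambda_i\le\tfrac12,\ v\lambda\in B\Big\}\Big|,
$$
$$
Q(H,v)=\left|\det\begin{pmatrix}H&v\\v^T&0\end{pmatrix}\right|=\det H\,\det(v^TH^{-1}v).
$$
For $k=0$ these mean $1_B(0)$ and $\det H$. If $v$ has rank $k$, then $Q(H,v)$ is also the product of $\det(v^Tv)$ and the determinant of the quadratic form $H$ on the orthogonal complement of the columns of $v$. So $Q$ is monotone in $H$ and homogeneous of degree $d-k$. If $u$ is a $d\times(d-k)$ matrix, Fischer's determinant inequality for $(v,u)^TH^{-1}(v,u)$ gives
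\begin{equation}\label{fischer}
Q(H,v)\,Q(H,u)\ge\det H\,\det(v,u)^2.
\end{equation}

\begin{lemma}\label{count}
Let $G$ be an incidence set for $E$ and $F$, and let $B\subset\R^d$ be a Borel set. Let $v$ have the columns $v_i=\nabla\varphi(\xi_i)-\nabla\varphi(\xi)$, $1\le i\le k$. For every $y$, with $x=y-\Gamma(\xi)$,
$$
\int_{G^y}\int_{(G_x)^k}\ell\big(v,B-\nabla\varphi(\xi)\big)\,Q(H(\xi),v)\,d\xi_1\cdots d\xi_k\,d\xi\le2^d|E|^k|B|.
$$
For every $x$, with $y=x+\Gamma(\xi)$, the corresponding integral over $\xi\in G_x$ and $\xi_i\in G^y$ is at most $2^d|F|^k|B|$.
\end{lemma}

\noindent{\bf Proof.}
We substitute $\xi_i=\xi+z_i$ and fix $z_1,\dots,z_k$. Let $S$ be the set of pairs $(\xi,\lambda)$ that contribute to the integral. Thus on $S$ we have $\xi\in G^y$ and $\xi+z_i\in G_x$, the matrix $v$ has rank $k$, and $\lambda$ is as in the definition of $\ell$. Define $\Phi(\xi,\lambda)=(w,t_1,\dots,t_k)$ on $S$ by
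$$
w=\nabla\varphi(\xi)+v\lambda,\qquad t_i=\varphi(\xi+z_i)-\varphi(\xi).
$$
Then $w\in B$ and $y+(z_i,t_i)=x+\Gamma(\xi_i)\in E$.
\par
We claim that $\Phi$ is injective. Suppose that $(\xi,\lambda)$ and $(\xi',\lambda')$ have the same image. Put $\lambda_0=1-\sum_i\lambda_i\ge\frac12$. The convex function
$$
\eta\longmapsto\lambda_0\varphi(\eta)+\sum_{i=1}^k\lambda_i\big(\varphi(\eta+z_i)-t_i\big)
$$
agrees with $\varphi$ at $\xi$ and at $\xi'$. At $\xi$ it has gradient $w$ and a positive definite Hessian. If $\xi'\ne\xi$, it follows that $\varphi(\xi')>\varphi(\xi)+\langle w,\xi'-\xi\rangle$. The same holds with $\xi$ and $\xi'$ exchanged, and adding the two inequalities gives a contradiction. So $\xi'=\xi$. Then $\lambda'=\lambda$, because $v$ has rank $k$.
\par
The map $\Phi$ is differentiable relative to $S$, with derivative
$$
\begin{pmatrix}H_\lambda&v\\v^T&0\end{pmatrix},\qquad H_\lambda=\lambda_0H(\xi)+\sum_{i=1}^k\lambda_iH(\xi_i)\ge\tfrac12H(\xi).
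$$
Its Jacobian is therefore at least $2^{-d}Q(H(\xi),v)$. The area formula applies to such maps, since $S$ is a countable union of sets on which $\Phi$ is Lipschitz \cite[3.1.8, 3.2.5]{F}. It gives
$$
2^{-d}\int_SQ(H(\xi),v)\,d\xi\,d\lambda\le|B|\prod_{i=1}^k\big|\{t\in\R:y+(z_i,t)\in E\}\big|.
$$
Integration over $z_1,\dots,z_k$ proves the first assertion. For the second we use the same map and the relation $x-(z_i,t_i)=y-\Gamma(\xi_i)\in F$. \qed

\vskip 3mm
Only nonnegative $\lambda_i$ are allowed in Lemma \ref{count}. To bound $\ell$ from below, we therefore need a typical normal to be surrounded by other normals. This is the purpose of the next lemma. For an ellipsoid $A$, let $A_0$ be its translate centered at $0$.

\begin{lemma}\label{surround}
Let $\Theta\ge2$. Let $m$ be a measure of mass at most $1$ on an ellipsoid $A\subset\R^d$, with density at most $\Theta/|A|$. There are $s=c/\Theta<1$ and a set $A^*\subset A$ with $m(A\setminus A^*)\le\frac1{100}$ such that the following holds. If $p\in A^*$, if $\pi:\R^d\to\R^k$ is a linear surjection, $k\ge1$, and if $Z\subset s\,\pi(A_0)$ is measurable, then
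$$
\big|Z\cap\conv\{0,\pi(p_1-p),\dots,\pi(p_k-p)\}\big|\ge\Theta^{-C}|Z|
$$
for all $(p_1,\dots,p_k)$ in a set of $m^{\otimes k}$-measure at least $\Theta^{-C}$.
\end{lemma}

\noindent{\bf Proof.}
We may assume that $A=B^d_2$. Cover $A$ by $N\le(C/s)^d$ grid cubes of diameter $s$. Call a cube heavy if its measure is at least $\frac1{200N}$. Let $M$ be the convex hull of the centers of the heavy cubes and put
$$
A^*=\{p\in A:p+2sB^d_2\subset M\}.
$$
The cubes that are not heavy have total measure at most $\frac1{200}$. A point of $A\setminus A^*$ in a heavy cube is within distance $2s$ of $\partial M$. Since $M$ is a convex subset of $2B^d_2$, these points form a set of volume at most $Cs$. Its measure is at most $C\Theta s\le\frac1{200}$ if $c$ is small.
\par
Let $p\in A^*$. Choose independently one point $q_j$ in each heavy cube, according to the normalized restriction of $m$. The support functions of $\conv\{q_j\}$ and $M$ differ by at most $s$. So $\conv\{q_j\}$ contains $p+sB^d_2$, and $\conv\{\pi(q_j-p)\}$ contains $Z$ and $0$. By Carath\'eodory's theorem, this convex hull is covered by the simplices spanned by $0$ and $k$ of the points $\pi(q_j-p)$. One of them covers at least the fraction $N^{-k}$ of $Z$. Hence some fixed choice of $k$ distinct heavy cubes has this property with probability at least $N^{-k}$. The corresponding tuples have $m^{\otimes k}$-measure at least $N^{-k}(200N)^{-k}\ge\Theta^{-C}$. \qed

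\begin{lemma}\label{pair}
Let $(m,A)$ and $(m',B)$ both be as in Lemma \ref{surround}, and let $p\in A^*\cap B^*$. There is $k\in\{0,\dots,d\}$, depending only on $A$ and $B$, such that
$$
\int\ell(v,B_0)\,\ell(u,A_0)\det(v,u)^2\,dm^{\otimes k}\,dm'^{\otimes(d-k)}\ge\Theta^{-C}|A|\,|B|.
$$
Here the variables are $p_1,\dots,p_k\in A$ and $q_1,\dots,q_{d-k}\in B$, the columns of $v$ are $p_i-p$, and those of $u$ are $q_j-p$.
\end{lemma}

\noindent{\bf Proof.}
A linear change of coordinates multiplies both sides by the same factor. So we may assume that $A_0=B^d_2$ and that $B_0$ has semiaxes $r_1\le\dots\le r_d$ along the coordinate axes. Let $k$ be the number of $r_i$ that are less than $1$. Put $r=r_1\cdots r_k$ and $R=r_{k+1}\cdots r_d$.
\par
We first show that
\begin{equation}\label{lv}
\ell(v,B_0)\ge\Theta^{-C}r
\end{equation}
on a set of $m^{\otimes k}$-measure at least $\Theta^{-C}$. This is trivial for $k=0$. Otherwise let $\pi$ be the projection to the first $k$ coordinates and let $Z=s\,\pi(B_0)\subset s\,\pi(A_0)$. Suppose that $\lambda_i\ge0$, $\sum\lambda_i\le1$ and $\pi v\lambda\in Z$. The first $k$ coordinates of $v\lambda/4$ form a point of $\frac14\pi(B_0)$. The remaining ones form a vector of length at most $\frac12$, and $r_j\ge1$ for $j>k$. Thus $v\lambda/4\in B_0$. As $|\det\pi v|\le2^k$, we get
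$$
\ell(v,B_0)\ge8^{-k}\big|Z\cap\conv\{0,\pi(p_1-p),\dots,\pi(p_k-p)\}\big|,
$$
and (\ref{lv}) follows from Lemma \ref{surround}.
\par
Next we make $B_0$ the unit ball. Then $A_0$ has semiaxes $1/r_j$, which are at most $1$ exactly for $j>k$. The same argument gives
\begin{equation}\label{lu}
\ell(u,A_0)\ge\Theta^{-C}R^{-1}
\end{equation}
on a set of $m'^{\otimes(d-k)}$-measure at least $\Theta^{-C}$. So (\ref{lv}) and (\ref{lu}) hold simultaneously on a set $\mathcal S$ of product measure at least $\Theta^{-C}$.
\par
We return to the coordinates with $A_0=B^d_2$. The function $\det(v,u)$ is a polynomial of degree $d$ on the convex body $A^k\times B^{d-k}$, and it is affine in each of the $d$ points. Let $p_i$ run through the two ends of the $i$-th axis of $A$, and $q_j$ through the two ends of the $(k+j)$-th axis of $B$. The alternating average of these $2^d$ values is $R$. Hence $\max|\det(v,u)|\ge R$.
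\par
By the Remez inequality of Brudnyi and Ganzburg \cite{BG}, a polynomial of degree $d$ on a convex body in $\R^{d^2}$ is smaller in modulus than $\eta$ times its maximum on at most the fraction $C\eta^{1/d}$ of the body. So the set where $|\det(v,u)|<\eta R$ has product measure at most $C\Theta^d\eta^{1/d}$. If $\eta$ is a sufficiently large negative power of $\Theta$, this is less than half the measure of $\mathcal S$. On the rest of $\mathcal S$ the integrand is at least
$$
\Theta^{-C}\,r\,R^{-1}R^2=\Theta^{-C}\,\frac{|A|\,|B|}{|B^d_2|^2}.
$$
This proves the lemma. \qed

\vskip 3mm
\noindent{\bf Proof of Theorem \ref{T2}.}
Multiplying the last coordinate of $\R^n$ by $\tau^{-1/d}$ multiplies each of $|E|$, $|F|$ and $|G|$ by $\tau^{-1/d}$. It divides $\det H$ by $\tau$ and does not change $\Delta=\Delta(G)$. So we may assume that $\tau=1$. We may also assume that $\Delta<\infty$.
\par
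Probabilities will refer to a uniformly distributed point $(x,\xi)$ of $G$, and we write $p=\nabla\varphi(\xi)$. Given $x$, the law of $p$ is $P_x$. Let $\bar p_x$ and $\Sigma_x$ be its mean and covariance, let $\mathcal N_x$ be the corresponding Gaussian measure, and put
$$
A_x=\bar p_x+\sqrt{100d}\ \Sigma_x^{1/2}B^d_2.
$$
By Markov's inequality, $p\notin A_x$ with probability at most $\frac1{100}$. Since $t\log t\ge-1$ for $t>0$, the positive part of $\log\frac{dP_x}{d\mathcal N_x}(p)$ has expectation at most $\Delta+1$. It exceeds $100(\Delta+1)$ with probability at most $\frac1{100}$. The density of $\mathcal N_x$ is at most $C_0/|A_x|$, where $C_0\ge2$ depends only on $n$. We put
$$
\Theta=C_0\,e^{100(\Delta+1)}.
$$
Let $m_x$ be the restriction of $P_x$ to the part of $A_x$ on which its density is at most $\Theta/|A_x|$. Let $A_x^*$ be the set given by Lemma \ref{surround}; its construction is measurable in $x$. Then $p\notin A_x^*$ with probability at most $\frac3{100}$. In the same way $P^y$ gives an ellipsoid $B_y$, a measure $m^y$ and a set $B_y^*$.
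\par
Each of the inequalities
\begin{equation}\label{sections}
|G_x|\ge\frac{|G|}{100\,|F|},\qquad|G^y|\ge\frac{|G|}{100\,|E|}
\end{equation}
fails with probability at most $\frac1{100}$. Hence there are a fixed $k$ and a set $G'\subset G$ with $|G'|\ge\frac{|G|}{2n}$ on which (\ref{sections}) holds, $p\in A_x^*\cap B_y^*$, and $k$ is the number that Lemma \ref{pair} assigns to $A_x$ and $B_y$.
\par
Let $\widetilde A_x$ and $\widetilde B_y$ be the dilates of $A_x$ and $B_y$ by the factor $2$ about their centers. On $G'$ we have $(A_x)_0\subset\widetilde A_x-p$ and $(B_y)_0\subset\widetilde B_y-p$. For $(x,\xi)\in G$ put
\begin{align*}
a(x,\xi)&=\frac1{|B_y|}\int_{(G_x)^k}\ell(v,\widetilde B_y-p)\,Q(H(\xi),v)\,d\xi_1\cdots d\xi_k,\\
a'(x,\xi)&=\frac1{|A_x|}\int_{(G^y)^{d-k}}\ell(u,\widetilde A_x-p)\,Q(H(\xi),u)\,d\eta_1\cdots d\eta_{d-k},
\end{align*}
where $v_i=\nabla\varphi(\xi_i)-p$ and $u_j=\nabla\varphi(\eta_j)-p$. We integrate the first estimate of Lemma \ref{count} over $y\in E$ and the second over $x\in F$. This gives
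\begin{equation}\label{upper}
\int_Ga\le4^d|E|^{k+1},\qquad\int_Ga'\le4^d|F|^{d-k+1}.
\end{equation}
On the other hand, $P_x\ge m_x$, $P^y\ge m^y$ and $\det H(\xi)\ge1$. So (\ref{fischer}), Lemma \ref{pair} and (\ref{sections}) show that on $G'$
\begin{equation}\label{lower}
a\,a'\ge\Theta^{-C}|G_x|^k|G^y|^{d-k}\ge\Theta^{-C}\frac{|G|^d}{|F|^k|E|^{d-k}}.
\end{equation}
By the Cauchy--Schwarz inequality, $\big(\int_{G'}\sqrt{aa'}\big)^2\le\int_Ga\int_Ga'$. With (\ref{upper}) and (\ref{lower}) we obtain
$$
|G|^{d+2}\le\Theta^C\big(|E|\,|F|\big)^{d+1}.
$$
Since $d+1=n$ and $\Theta\le e^{C(1+\Delta)}$, Theorem \ref{T2} follows. \qed

\end{document}
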